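\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Qsp}{\mathcal Q}
\newcommand{\charr}{\operatorname{char}}
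\newcommand{\vol}{\mathrm{vol}}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}

\begin{document}

\title[The Hermite--Joubert problem in degree eight]
{A Pfaffian identity and the Hermite--Joubert problem in degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Hermite--Joubert problem in degree eight, in every characteristic. Every \'etale algebra of degree eight over an infinite field, and every simple extension of degree eight of an arbitrary field, is generated by an element with characteristic polynomial
$\lambda^{8}+c_{2}\lambda^{6}+c_{4}\lambda^{4}+c_{5}\lambda^{3}+c_{6}\lambda^{2}+c_{7}\lambda+c_{8}$.
Over an infinite field, $c_1$ and $c_3$ vanish on a whole two-dimensional subspace, and this dimension is best possible. In characteristic zero the subspace is found by solving an explicit linear system. The degree-seven theorem of Chebolu, Min\'a\v{c}, Nikzad and Ure follows by cutting with a hyperplane. Another consequence is that, in characteristic different from two, the Bring--Jerrard reduction of the general octic needs only one square root. Together with earlier results, this settles the problem in characteristic zero in all degrees up to ten.
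\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be an \'etale algebra of degree $n$ over a field $F$. Multiplication by an element $a\in E$ has a characteristic polynomial
\[
  \chi_{a}(\lambda)=\lambda^{n}+c_{1}(a)\lambda^{n-1}+\cdots+c_{n}(a).
\]
The element $a$ is \emph{primitive} if $E=F[a]$, which happens exactly when $\Disc\chi_a\neq0$. We are concerned with the following question.

\begin{problem}[Hermite--Joubert]\label{prob:HJ}
Given $n$ and $F$, must every \'etale $F$-algebra of degree $n$ have a primitive element $a$ such that $c_{1}(a)=c_{3}(a)=0$?
\end{problem}

Outside characteristic three, the condition is the same as $\tr_{E/F}(a)=\tr_{E/F}(a^{3})=0$. In characteristic zero the answer is yes for $n=5$ by Hermite \cite{Hermite1861} and for $n=6$ by Joubert \cite{Joubert1867}. Modern treatments are due to Coray \cite{Coray1987} and Kraft \cite{Kraft2006}, and Reichstein \cite{Reichstein2014} showed that the sextic case fails in characteristic two. There are counterexamples in characteristic zero when $n$ is a power of $3$ or a sum of two distinct powers of $3$ (Reichstein \cite{Reichstein1999}), and when it is a sum of three distinct powers of $3$ (Nguyen \cite{Nguyen2019}, following Brassil and Reichstein \cite{BrassilReichstein2017}). In the range $3\le n\le10$ these results leave only $n=7$ and $n=8$. Coray \cite[Thm.~4.2]{Coray1987} treated both degrees over a class of complete discretely valued fields that includes the $p$-adic fields, and \cite{BrassilReichstein2017} contains results over $3$-closed fields and conditional results over other fields. Recently Chebolu, Min\'a\v{c}, Nikzad and Ure \cite{CMNU} used a covariant of the binary septic to settle $n=7$ for field extensions in characteristic zero. They also announced a version of their theorem in all characteristics.

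This note settles $n=8$, with no restriction on the characteristic. The construction is linear. Let $V_d\subset F[T]$ be the space of polynomials of degree at most $d$. In characteristic zero, attach to $q\in V_6$ and $b\in V_2$ the differential operator
\begin{equation}\label{eq:L}
  L_{q,b}(h)=5qh'''-15q'h''+21q''h'-14q'''h+bh'-4b'h,
\end{equation}
and for $f\in V_8$ put
\begin{equation}\label{eq:Q}
  \Qsp_f=\{\,q\in V_6:\ L_{q,b}(f)=0\text{ for some }b\in V_2\,\}.
\end{equation}
For $F$ infinite, of any characteristic, we call an $F$-subspace of $E$ \emph{null} if $c_1$ and $c_3$ vanish identically on it. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be any field.
\begin{enumerate}
\item If $F$ is infinite, then every \'etale $F$-algebra of degree eight has a primitive element $a$ with $c_1(a)=c_3(a)=0$. Moreover, it has a two-dimensional null subspace containing a primitive element.
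\item Every simple field extension of $F$ of degree eight has a generator with minimal polynomial of the form
\[
  \lambda^{8}+c_{2}\lambda^{6}+c_{4}\lambda^{4}+c_{5}\lambda^{3}+c_{6}\lambda^{2}+c_{7}\lambda+c_{8}.
\]
\item Let $\charr F=0$ and let $E/F$ be \'etale of degree eight. For every primitive $\theta\in E$, with characteristic polynomial $f$, the space
\[
  \Lambda_\theta=\Bigl\{\frac{q(\theta)}{f'(\theta)}:\ q\in\Qsp_f\Bigr\}
\]
is null and has dimension at least two. It contains a primitive element for all $\theta$ in a nonempty Zariski-open subset of $E$.
\end{enumerate}
\end{theorem}

The dimension two cannot be raised to three (Proposition~\ref{prop:sharp}). Having two dimensions lets us impose one further condition. A linear condition gives degree seven, in the generality announced in \cite{CMNU}. A quadratic condition gives the Bring--Jerrard form of the octic, without the auxiliary cubic equation of the classical reduction.

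\begin{corollary}\label{cor:seven}
Every \'etale algebra of degree seven over an infinite field, and every field extension of degree seven, has a primitive element $a$ with $c_1(a)=c_3(a)=0$.
\end{corollary}

\begin{corollary}\label{cor:BJ}
Let $F$ be an infinite field with $\charr F\ne2$, and let $E/F$ be \'etale of degree eight. There are an extension $F'/F$ of degree at most two and a primitive element $a$ of $E\otimes_FF'$ over $F'$ with $c_1(a)=c_2(a)=c_3(a)=0$.
\end{corollary}

In particular, for $3\le n\le10$, Problem~\ref{prob:HJ} has a positive answer over all fields of characteristic zero if and only if $5\le n\le 8$. Our results rest on the following pair of identities.

\begin{theorem}\label{thm:identity}
Let $\charr F=0$, and let $f\in F[T]$ be monic and separable of degree eight, with roots $r_1,\dots,r_8\in\Fbar$. Then $\dim\Qsp_f\ge2$, and for every $q\in\Qsp_f$ the numbers $y_i=q(r_i)/f'(r_i)$ satisfy
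\[
  \sum_{i=1}^{8}y_i=0\qquad\text{and}\qquad\sum_{i=1}^{8}y_i^3=0 .
\]
\end{theorem}

Here is the idea of the proof. The operator $L_{q,b}$ defines an alternating form on the nine-dimensional space $V_8$. On the six-dimensional subspace of multiples of $(T-t)^3$, the Pfaffian of this form is a nonzero constant times $q(t)^3$. When $f$ lies in the radical of the form, the same Pfaffian is a linear combination of Wronskians $W(f,g,h)(t)$ with $g,h\in V_8$. For each such Wronskian the sum of $W(f,g,h)/f'^3$ over the roots of $f$ is zero.

We follow \cite{CMNU} in using the classical substitution $q(\theta)/f'(\theta)$, and we take from that paper the idea of computing the cubic sum by residues of a differential $w\,dT/f^2$. The formula for Wronskians is a case of the classical Reiss relation \cite[Ch.~5]{GriffithsHarris1978}. There is also an analogy with Mestre's construction \cite{Mestre1990}, in which an alternating matrix of odd size makes the Wronskian of two polynomials a square. The new step here is the use of a Pfaffian to produce a cube.

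\subsection*{What remains open}
The work of Brassil and Reichstein \cite{BrassilReichstein2017} suggests that, over fields containing $\CC$, Problem~\ref{prob:HJ} has a positive answer for all $n\ge3$ other than $3^m$ and $3^m+3^l$ with $m>l\ge0$. We neither prove nor disprove this. The first undecided degree is now $n=11$. Our argument is tied to degree eight, because it depends on the fact that the Pfaffian of a $6\times6$ matrix is a cubic form.

\subsection*{Organization}
Section~\ref{sec:traces} relates the trace conditions to Wronskians, and Section~\ref{sec:operator} studies the operator $L_{q,b}$. Theorem~\ref{thm:identity} is proved in Section~\ref{sec:identity} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:cor} contains the proofs of the corollaries and of sharpness. Section~\ref{sec:example} works out an example over $\QQ$. In Sections~\ref{sec:traces}--\ref{sec:identity} the field $F$ has characteristic zero.

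\section{Trace conditions and Wronskians}\label{sec:traces}

Fix a monic separable $f\in F[T]$ of degree $n$, with roots $r_1,\dots,r_n\in\Fbar$. Let $\theta$ be the image of $T$ in $E=F[T]/(f)$. Then $f'(\theta)$ is a unit, and for $u\in F[T]$ the element $a=u(\theta)/f'(\theta)$ satisfies
\begin{equation}\label{eq:trace}
  \tr_{E/F}(a^k)=\sum_{i=1}^{n}\frac{u(r_i)^k}{f'(r_i)^k}.
\end{equation}
Part (a) of the next lemma goes back to Euler, and part (b) is \cite[Lemma~4.1]{CMNU}.

\begin{lemma}\label{lem:residues}
Let $u\in V_{n-2}$ and $w\in V_{2n-2}$. Then
\[
 \textup{(a)}\quad\sum_{i=1}^{n}\frac{u(r_i)}{f'(r_i)}=0,
 \qquad\qquad
 \textup{(b)}\quad\sum_{i=1}^{n}\frac{(f'w'-f''w)(r_i)}{f'(r_i)^3}=0 .
\]
\end{lemma}

\begin{proof}
Both $u/f$ and $w/f^2$ are $O(T^{-2})$ at infinity, so the finite residues of each add up to zero. Near a root $r$ we have
\[
 f=f'(r)(T-r)\Bigl(1+\frac{f''(r)}{2f'(r)}(T-r)+\cdots\Bigr).
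\]
Hence the residue of $u/f$ at $r$ is $u(r)/f'(r)$, and that of $w/f^2$ is $w'(r)/f'(r)^2-w(r)f''(r)/f'(r)^3$.
\end{proof}

For three polynomials write
\[
 W(f,g,h)=\det\begin{pmatrix} f&g&h\\ f'&g'&h'\\ f''&g''&h''\end{pmatrix}.
\]

\begin{lemma}[Reiss relation]\label{lem:reiss}
For all $g,h\in V_n$ we have
$\displaystyle\sum_{i=1}^{n}\frac{W(f,g,h)(r_i)}{f'(r_i)^3}=0$.
\end{lemma}

\begin{proof}
Put $w=gh'-g'h$. The terms of degree $2n-1$ cancel, so $w\in V_{2n-2}$. Expansion along the first column gives
\[
  W(f,g,h)=f\cdot(g'h''-g''h')-(f'w'-f''w).
\]
The first term vanishes at the roots of $f$, and Lemma~\ref{lem:residues}(b) applies to the second.
\end{proof}

It is therefore enough to find $q\in V_{n-2}$ whose cube is a linear combination of Wronskians $W(f,g,h)$ with $g,h\in V_n$. We do this for $n=8$.

\section{The octic operator}\label{sec:operator}

In characteristic zero the powers $(T-x)^d$ with $x\in F$ span $V_d$. So multilinear statements about $L_{q,b}$ can be checked on powers. Substituting in \eqref{eq:L}, with $A=T-x$ and $B=T-z$, we find
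\begin{equation}\label{eq:powers}
\begin{aligned}
 L_{B^6,0}(A^8)&=1680\,A^5B^3\,(B^3-3B^2A+3BA^2-A^3)=1680\,(x-z)^3A^5B^3,\\
 L_{0,B^2}(A^8)&=8\,A^7B\,(B-A)=8\,(x-z)A^7B .
\end{aligned}
\end{equation}
Both results have degree at most eight. Since $L_{q,b}=L_{q,0}+L_{0,b}$, it follows that $L_{q,b}$ maps $V_8$ into $V_8$ for all $q\in V_6$ and $b\in V_2$.

\begin{remark}
Regard $h,q,b$ as binary forms of orders $8,6,2$. In terms of the unnormalised transvectants of \cite{CMNU}, formula \eqref{eq:powers} says that $L_{q,b}(h)=\frac1{24}(h,q)_3+\frac12(h,b)_1$. This explains the coefficients in \eqref{eq:L}, but we shall not need it.
\end{remark}

Recall the apolarity pairing on $V_8$,
\[
  \langle g,h\rangle=\frac1{8!}\sum_{k=0}^{8}(-1)^kg^{(k)}(t)\,h^{(8-k)}(t).
\]
The derivative of the sum with respect to $t$ telescopes to $gh^{(9)}+g^{(9)}h=0$, so the value is independent of $t\in F$. The pairing is symmetric. If $g=\sum_kg_k(T-t)^k$, then
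\begin{equation}\label{eq:pairing}
  \bigl\langle g,(T-t)^j\bigr\rangle=(-1)^j\binom8j^{-1}g_{8-j}\qquad(0\le j\le8).
\end{equation}
In particular $\langle g,(T-t)^8\rangle=g(t)$, and the pairing is nondegenerate.

\begin{definition}
For $q\in V_6$ and $b\in V_2$, let $\Omega_{q,b}$ be the bilinear form on $V_8$ given by
\[
 \Omega_{q,b}(g,h)=\langle L_{q,b}(g),h\rangle .
\]
\end{definition}

\begin{lemma}\label{lem:alternating}
The form $\Omega_{q,b}$ is alternating.
\end{lemma}

\begin{proof}
Take $g=(T-x)^8$ and $h=(T-y)^8$. Pairing with $h$ is evaluation at $y$, so \eqref{eq:powers} gives
\begin{align*}
  \Omega_{(T-z)^6,0}(g,h)&=1680\,(x-z)^3(y-z)^3(y-x)^5,\\
  \Omega_{0,(T-z)^2}(g,h)&=8\,(x-z)(y-z)(y-x)^7 .
\end{align*}
Both expressions change sign when $x$ and $y$ are exchanged. The lemma follows by linearity in $g$, in $h$ and in $(q,b)$.
\end{proof}

\begin{proposition}\label{prop:dim}
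If $f$ is separable of degree eight, then $\dim\Qsp_f\ge2$.
\end{proposition}

\begin{proof}
The linear map $(q,b)\mapsto L_{q,b}(f)$ is defined on the ten-dimensional space $V_6\oplus V_2$. By Lemma~\ref{lem:alternating}, its image lies in $\{g\in V_8:\langle g,f\rangle=0\}$, which has dimension eight. So its kernel has dimension at least two.

If $(0,b)$ is in the kernel, then $bf'=4b'f$. Thus $b$ vanishes at the eight roots of $f$, and $b=0$. Hence $(q,b)\mapsto q$ maps the kernel isomorphically onto $\Qsp_f$.
\end{proof}

\section{Proof of the octic identity}\label{sec:identity}

For $t\in F$ we use the basis $e_i=(T-t)^i$, $0\le i\le 8$, of $V_8$. Given an alternating form $\Omega$ on $V_8$, set
\[
  P_\Omega(t)=\Pf\bigl(\Omega(e_i,e_j)\bigr)_{3\le i,j\le8}.
\]
We compute this function in two ways.

\begin{lemma}\label{lem:cube}
For $\Omega=\Omega_{q,b}$ we have $P_\Omega(t)=-\frac{33750}{7}\,q(t)^3$.
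\end{lemma}

\begin{proof}
Let $3\le i,j\le8$. By \eqref{eq:L},
\[
  L_{q,b}(e_i)\equiv5\,i(i-1)(i-2)\,q(t)\,(T-t)^{i-3}\pmod{(T-t)^{i-2}} .
\]
By \eqref{eq:pairing}, therefore, $\Omega(e_i,e_j)=0$ whenever $8-j<i-3$, that is, whenever $i+j>11$. For $i+j=11$ the same two formulas give
\[
  \Omega(e_3,e_8)=30\,q(t),\qquad \Omega(e_4,e_7)=-15\,q(t),\qquad \Omega(e_5,e_6)=\tfrac{75}{7}\,q(t).
\]
The Pfaffian is a signed sum over the partitions of $\{3,\dots,8\}$ into three pairs. In a nonzero term each pair has sum at most $11$. Since $3+4+\dots+8=33$, each pair has sum exactly $11$. So only the partition $\{3,8\},\{4,7\},\{5,6\}$ contributes. Its sign is $+1$, and the Pfaffian is the product of the three displayed values.
\end{proof}

\begin{lemma}\label{lem:wronskians}
Let $\Omega$ be an alternating form on $V_8$, and let $f\in V_8$ be nonzero with $\Omega(f,h)=0$ for all $h\in V_8$. Then there are $f_1,\dots,f_8\in V_8$ and constants $\gamma_{jk}\in F$ such that
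\[
  2P_\Omega(t)=\sum_{1\le j<k\le8}\gamma_{jk}\,W(f,f_j,f_k)(t)\qquad\text{for all }t\in F.
\]
\end{lemma}

\begin{proof}
Extend $f_0=f$ to a basis $f_0,\dots,f_8$ of $V_8$ with determinant $1$ relative to $1,T,\dots,T^8$. Let $x_0,\dots,x_8$ be the dual basis, and put $\vol=x_0\wedge\dots\wedge x_8$. The change of basis from the $T^i$ to the $e_i$ is unipotent, so $\vol(e_0,\dots,e_8)=1$ for every $t$.

Let $\eta=\frac16\,\Omega\wedge\Omega\wedge\Omega$. Its value on six vectors is the Pfaffian of their Gram matrix, so $\eta(e_3,\dots,e_8)=P_\Omega(t)$. By hypothesis $\Omega$ is a combination of the $x_j\wedge x_k$ with $j,k\ge1$. Hence $\eta$ does not involve $x_0$ either, and we can write
\[
  \eta=\sum_{1\le j<k\le8}\gamma_{jk}\,\xi_{jk}.
\]
Here $\xi_{jk}$ is the wedge product of the six $x_l$ with $l\notin\{0,j,k\}$, with the sign chosen so that $x_0\wedge x_j\wedge x_k\wedge\xi_{jk}=\vol$. The constants $\gamma_{jk}$ do not depend on $t$.

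For $m=0,1,2$ let $\delta_m$ be the linear form $h\mapsto h^{(m)}(t)$, so that $\delta_m=\sum_lf_l^{(m)}(t)\,x_l$. The coefficient of $x_0\wedge x_j\wedge x_k$ in $\delta_0\wedge\delta_1\wedge\delta_2$ is $W(f,f_j,f_k)(t)$. Consequently
\[
  \delta_0\wedge\delta_1\wedge\delta_2\wedge\eta=\Bigl(\sum_{j<k}\gamma_{jk}\,W(f,f_j,f_k)(t)\Bigr)\vol .
\]
Evaluate both sides on $(e_0,\dots,e_8)$. We have $\delta_m(e_m)=m!$ and $\delta_m(e_i)=0$ for $i\ne m$. So the left side gives $0!\,1!\,2!\,\eta(e_3,\dots,e_8)=2P_\Omega(t)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
The bound on the dimension is Proposition~\ref{prop:dim}. Let $q\in\Qsp_f$. Since $\deg q\le6$, Lemma~\ref{lem:residues}(a) gives $\sum y_i=0$.

Choose $b\in V_2$ with $L_{q,b}(f)=0$. Then $\Omega_{q,b}$ is alternating and $\Omega_{q,b}(f,h)=0$ for all $h$. Since $F$ is infinite, Lemmas~\ref{lem:cube} and~\ref{lem:wronskians} yield an identity of polynomials
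\begin{equation}\label{eq:certificate}
  -\tfrac{67500}{7}\,q^3=\sum_{j<k}\gamma_{jk}\,W(f,f_j,f_k).
\end{equation}
Evaluate it at $r_i$, divide by $f'(r_i)^3$ and sum over $i$. The right side gives zero by Lemma~\ref{lem:reiss}. Hence $\sum y_i^3=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

From now on the characteristic is arbitrary. Let $k$ be a prime field and let $s_1,\dots,s_n$ be indeterminates. The \emph{general extension} of degree $n$ over $k$ is $E_n/K_n$, where
\[
  K_n=k(s_1,\dots,s_n),\qquad \varphi=T^n+s_1T^{n-1}+\dots+s_n,\qquad E_n=K_n[T]/(\varphi).
\]
The polynomial $\varphi$ is separable with Galois group $S_n$, and $S_{n-1}$ is a maximal subgroup of $S_n$. Therefore every element of $E_n\setminus K_n$ is primitive. We pass from $E_n$ to other algebras by a standard specialisation argument.

\begin{lemma}\label{lem:special}
Let $F$ be an infinite field with prime field $k$, and let $E/F$ be \'etale of degree $n$.
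\begin{enumerate}
\item Let $D\in k[s_1,\dots,s_n]$ be a nonzero multiple of $\Disc\varphi$, and put $R=k[s_1,\dots,s_n][1/D]$. The elements $\theta\in E$ with $D(c_1(\theta),\dots,c_n(\theta))\ne0$ form a nonempty Zariski-open set. For each of them, $s_i\mapsto c_i(\theta)$ defines a homomorphism $R\to F$, and $T\mapsto\theta$ defines an isomorphism $R[T]/(\varphi)\otimes_RF\cong E$.
\item If $E_n$ has a null subspace of dimension $d$ containing a primitive element, then so does $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every monic polynomial of degree $n$ over $\Fbar$ is the characteristic polynomial of an element of $E\otimes_F\Fbar\cong\Fbar^{\,n}$. So $D(c_1(\theta),\dots,c_n(\theta))$ is a nonzero polynomial in the coordinates of $\theta$. As $F$ is infinite, it does not vanish on all of $E$. Where it is nonzero we have $\Disc\chi_\theta\ne0$, and so $E\cong F[T]/(\chi_\theta)$.

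(b) Choose a basis $u_1,\dots,u_d$ of the subspace with $u_1$ primitive. Take $D$ so divisible that all $u_j$ lie in $R[T]/(\varphi)$, and that $\Disc\chi_{u_1}$ and some $d\times d$ minor of the coordinate matrix of the $u_j$ are units of $R$. Specialise as in (a). The images of the $u_j$ in $E$ are linearly independent. Characteristic polynomials commute with base change, so the image of $u_1$ is primitive. For the same reason the identities $c_1(\sum X_ju_j)=c_3(\sum X_ju_j)=0$, which hold in $R[X_1,\dots,X_d]$, remain true for the images.
\end{proof}

\begin{proposition}\label{prop:generic}
For every prime field $k$, the general extension $E_8/K_8$ has a null subspace of dimension two.
\end{proposition}

\begin{proof}
Let $k=\QQ$, and let $\theta$ be the class of $T$. The map $q\mapsto q(\theta)/\varphi'(\theta)$ is injective on $V_6$. By Theorem~\ref{thm:identity} and \eqref{eq:trace}, the image of $\Qsp_\varphi$ has dimension at least two, and its elements satisfy $\tr(a)=\tr(a^3)=0$. Since
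\begin{equation}\label{eq:newton}
  \tr(a)=-c_1,\qquad \tr(a^3)=-c_1^3+3c_1c_2-3c_3,
\end{equation}
this image is null. Let $\Lambda$ be a two-dimensional subspace of it.

Now let $p$ be a prime. The localisation $\mathcal O$ of $\ZZ[s_1,\dots,s_8]$ at the prime ideal $(p)$ is a discrete valuation ring with fraction field $\QQ(s_1,\dots,s_8)$ and residue field $\FF_p(s_1,\dots,s_8)$. Put $\mathcal B=\mathcal O[T]/(\varphi)$, so that $\mathcal B/p\mathcal B$ is the general extension of degree eight over $\FF_p$.

The module $\mathcal B/(\Lambda\cap\mathcal B)$ is finitely generated and torsion-free, hence free. So $\Lambda\cap\mathcal B$ is a direct summand of $\mathcal B$ of rank two, and a basis $u,v$ of it stays linearly independent modulo $p$. The forms $c_1(Xu+Yv)$ and $c_3(Xu+Yv)$ are zero in $\mathcal O[X,Y]$, hence also modulo $p$. The reductions of $u$ and $v$ thus span a null subspace of dimension two.
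\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The subspace of Proposition~\ref{prop:generic} has dimension two, so it contains an element outside $K_8$. That element is primitive, and Lemma~\ref{lem:special}(b) applies.

(b) Let $E/F$ be a simple extension of degree eight. If it is inseparable, then $\charr F=2$ and the minimal polynomial of any generator is a polynomial in $\lambda^2$, so any generator will do. If it is separable and $F$ is infinite, use (a).

Suppose that $F$ is finite, with $\ell$ elements. Let $K\subset E$ be the subfield of degree four over $F$. Every element of $E\setminus K$ generates $E$ over $F$. If $\ell$ is odd, let $a$ be a square root of a nonsquare of $K$. Then $-a$ is conjugate to $a$, so $\chi_a$ is even.

Let $\ell$ be even. There are $\ell^3$ elements $\alpha\in K$ with $\tr_{K/F}(\alpha)=0$, while at most $3\ell<\ell^3$ elements have their cube in $F$. Choose $\alpha$ with $\tr_{K/F}(\alpha)=0$ and $\alpha^3\notin F$, and choose $z\in F$ with $\tr_{F/\FF_2}(z)=1$. The trace form of $K/F$ is nondegenerate and $1,\alpha^3$ are linearly independent over $F$. So there is $\beta\in K$ with
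\[
  \tr_{K/F}(\beta)=z,\qquad \tr_{K/F}(\alpha^3\beta)=\tr_{K/F}(\alpha^3).
\]
As $\tr_{K/\FF_2}(\beta)=1$, the polynomial $X^2+X+\beta$ is irreducible over $K$. It has a root $x\in E\setminus K$, with $\tr_{E/K}(x)=1$ and $\tr_{E/K}(x^3)=1+\beta$. The generator $a=\alpha x$ satisfies
\[
 \tr_{E/F}(a)=\tr_{K/F}(\alpha)=0,\qquad \tr_{E/F}(a^3)=\tr_{K/F}\bigl(\alpha^3(1+\beta)\bigr)=0 .
\]
By \eqref{eq:newton}, $c_1(a)=c_3(a)=0$.

(c) The first assertion follows from Theorem~\ref{thm:identity}, \eqref{eq:trace} and \eqref{eq:newton}, since $q\mapsto q(\theta)/f'(\theta)$ is injective on $V_6$.

For the second, take $k=\QQ$ and a solution $(q,b)$ of $L_{q,b}(\varphi)=0$ over $K_8$ with $q\neq0$. The class $a$ of $q/\varphi'$ in $E_8$ is nonzero and has trace zero. So it lies outside $K_8$ and is primitive. Choose $D$ in Lemma~\ref{lem:special}(a) so that $q$ and $b$ have coefficients in $R$ and $\Disc\chi_a$ is a unit of $R$. For every $\theta$ in the resulting open set, $q$ specialises to an element of $\Qsp_f$, and $a$ specialises to a primitive element of $\Lambda_\theta$.
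\end{proof}

\begin{remark}
The second dimension is what handles characteristic two. There the scalars of $E_8$ satisfy $c_1=c_3=0$, and a single solution in characteristic zero might reduce to a scalar. A two-dimensional subspace cannot consist of scalars. This should be compared with the failure of Joubert's theorem in characteristic two \cite{Reichstein2014}.
\end{remark}

\section{Consequences and sharpness}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:seven}]
For \'etale algebras over infinite fields, Lemma~\ref{lem:special}(b) with $d=1$ reduces us to finding $a\in E_7\setminus K_7$ with $c_1(a)=c_3(a)=0$. By Theorem~\ref{thm:main}(a), the $K_7$-algebra $E_7\times K_7$ has a two-dimensional null subspace. It contains a nonzero element $(a,0)$ of the hyperplane $E_7\times0$. The characteristic polynomial of $(a,0)$ is $\lambda\chi_a(\lambda)$, so $c_1(a)=c_3(a)=0$. If the characteristic is not $7$, then nonzero scalars have nonzero trace, and so $a\notin K_7$.

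In characteristic $7$ we argue directly. The form $c_2$ is not identically zero on the hyperplane $c_1=0$, as the vector $(1,-1,0,\dots,0)$ shows after splitting $E_7$. Choose $x\in E_7$ with $c_1(x)=0$ and $c_2(x)\ne0$. Scalars have $c_2=0$, so $x\notin K_7$. For $t\in K_7$ we have
\[
 c_1(x+t)=0,\qquad c_3(x+t)=c_3(x)-5t\,c_2(x).
\]
Take $a=x+t$ with $t=c_3(x)/(5c_2(x))$.

Two kinds of field extension $E/F$ of degree seven remain. If $E/F$ is inseparable, every generator has minimal polynomial of the form $\lambda^7+c_7$. If $F$ is finite, choose a linear form $\mu$ on $E$ with $\mu(1)\ne0$. The forms $\mu,c_1,c_3$ in seven variables have total degree five. By the Chevalley--Warning theorem they have a common zero $a\ne0$. Then $a\notin F$, so $a$ generates $E$.
\end{proof}

\begin{remark}
The formula of \cite{CMNU} returns zero for certain generators. The present method has no such exceptions. Let $\charr F=0$, and let $\theta$ have minimal polynomial $g$ of degree seven. Put $f=Tg$ and choose a nonzero $q\in\Qsp_f$ with $q(0)=0$. Then $a=q(\theta)/(\theta g'(\theta))$ is nonzero, and $\tr(a)=\tr(a^3)=0$ by Theorem~\ref{thm:identity}. In particular $a\notin F$, so $a$ generates $F(\theta)$.
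\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:BJ}]
Let $u,v$ be a basis of a two-dimensional null subspace of $E_8$, with $u$ primitive. Consider the binary forms
\[
  N=c_2(Xu+Yv),\qquad \Delta=\Disc\chi_{Xu+Yv}
\]
over $K_8$. If $N=0$, we specialise $u$ as in Lemma~\ref{lem:special} and take $F'=F$.

Otherwise each projective zero $(x:y)$ of $N$ is defined over an extension $K'/K_8$ of degree at most two. The Galois group of $\varphi$ over $K'$ contains $A_8$, which permutes the roots primitively. So $E_8\otimes_{K_8}K'$ is a field extension of $K'$ with no proper intermediate field. The element $xu+yv$ is nonzero and has trace zero. Since $8\ne0$, it lies outside $K'$ and is therefore primitive. Thus $\Delta(x,y)\ne0$, and we conclude that $\Res(N,\Delta)\ne0$.

Apply Lemma~\ref{lem:special}(a), with $D$ chosen so that $u,v\in R[T]/(\varphi)$ and $\Res(N,\Delta)$ is a unit of $R$. The specialisation of $N$ has a nontrivial zero over an extension $F'/F$ of degree at most two, and the specialisation of $\Delta$ does not vanish there. This zero gives the required element.
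\end{proof}

The quadratic extension cannot be dropped: $c_1(a)=c_2(a)=0$ implies $\tr(a^2)=0$, which forces $a=0$ in a totally real number field. The dimension in Theorem~\ref{thm:main}(a) is also optimal. We prove this by the fixed point method of Reichstein and Youssin, as applied in \cite{Reichstein2014}.

\begin{proposition}\label{prop:sharp}
Let $\sigma,\tau$ be indeterminates and let $F=\CC(\sigma^3,\tau^3)$. The \'etale algebra $E=F(\sigma)\times F(\tau)\times F\times F$ of degree eight has no null subspace of dimension three.
\end{proposition}

\begin{proof}
We use the Going Down Theorem of Koll\'ar and Szab\'o \cite[Prop.~A.2]{ReichsteinYoussin2000} in the following form. Let a finite abelian group act on complex varieties $X$ and $Y$, with $Y$ projective, and let $X\dashrightarrow Y$ be an equivariant rational map. If $X$ has a smooth fixed point, then $Y$ has a fixed point.

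The field $\CC(\sigma,\tau)$ splits $E$, and its Galois group over $F$ is $G=(\ZZ/3)^2$. This group acts linearly on the affine plane $X$ with coordinates $\sigma,\tau$, and it acts on $\CC^8$ through the permutations $(1\,2\,3)$ and $(4\,5\,6)$. A three-dimensional null subspace of $E$ would give a $G$-equivariant rational map from $X$ to the closed subset of the Grassmannian consisting of the three-dimensional null subspaces of $\CC^8$. The origin of $X$ is fixed, so $\CC^8$ would have a $G$-stable null subspace $U$ of dimension three.

The space $U$ is spanned by eigenvectors of $G$. Each nontrivial character occurring in $\CC^8$ occurs once. It has an eigenvector with exactly three nonzero entries, all cube roots of unity. The sum of the cubes of these entries is $3$, so this vector is not in $U$. Hence $U$ lies in the space of $G$-fixed vectors of trace zero, and equals it since both have dimension three. But that space contains $(1,1,1,0,0,0,-3,0)$, whose sum of cubes is $-24$. This is a contradiction.
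\end{proof}

\section{A numerical example}\label{sec:example}

The polynomial
\[
  f=T^8+2T^7+2T+2
\]
is Eisenstein at $2$. Let $E=\QQ(\theta)$, where $\theta$ is a root. Comparing coefficients in $L_{q,b}(f)=0$ gives nine linear equations in ten unknowns. The solution space has the basis
\begin{align*}
  q_1&=7T^4+19T^3+14T^2, & b_1&=-42\,(2T^2+7T+4),\\
  q_2&=T^6-4T^5-16T^4-4T^2-2T+1, & b_2&=168\,(4T^2+1).
\end{align*}
By Theorem~\ref{thm:main}(c), for all $x,y\in\QQ$ the element
\[
  a_{x,y}=\frac{x\,q_1(\theta)+y\,q_2(\theta)}{8\theta^7+14\theta^6+2}
\]
satisfies $\tr(a_{x,y})=\tr(a_{x,y}^3)=0$.

For $q_1$ a single Wronskian suffices in \eqref{eq:certificate}. Put
\[
  h=98T^6+483T^5+955T^4+966T^3+392T^2 .
\]
Direct expansion gives
\begin{align*}
  W(f,T+1,h)&=20\,T^6\,(343T^6+2793T^5+9639T^4+18031T^3+19278T^2+11172T+2744)\\
  &=20\,q_1^3 .
\end{align*}
With Lemma~\ref{lem:reiss}, this confirms $\tr(a_{1,0}^3)=0$ independently of Sections~\ref{sec:operator} and~\ref{sec:identity}.

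Finally, let $v$ be the valuation of $E$ above $2$, normalised by $v(\theta)=1$ and $v(2)=8$. Then $v(q_1(\theta))=3$ and $v(f'(\theta))=8$, so $v(a_{1,0})=-5$. Since $5$ is prime to $8$, the prime $2$ has ramification index eight in $\QQ(a_{1,0})$. Hence $a_{1,0}$ generates $E$, and its minimal polynomial has no terms in $\lambda^7$ and $\lambda^5$.

\section{Declaration on the use of artificial intelligence}

This note was written by an AI language model. None of the proofs depends on a computer calculation.

\end{document}
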